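\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Information processing by an optimally scheduled coupling process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This Letter determines the optimal time steps for the controlled coupling
process of Wei and Zhao, and thereby for diffusion filtering by explicit Euler
steps. For a given number of steps $S$, coupling time $\tau$ and stopband
ripple, a single schedule minimizes the sum of squared steps, the largest step
and the error at every low frequency. It consists of one repeated long step
and a set of short steps that make the response equioscillate. Its asymptotics
are found in closed form. For $S\ll\tau\ll S^2$, the least error attainable
with real steps is asymptotic to $e^{-2}(1-k_0^4)\tau/S^2$, where
$k_0\artanh k_0=1$. At equal cost, this is smaller than the error of fast
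explicit diffusion by a factor of $2.32$. A sharp Markov-type inequality for
polynomials with real zeros is also obtained.
\end{abstract}

\maketitle

\noindent PACS numbers: 05.45.Xt, 05.45.Tp, 02.60.-x, 02.30.Mv

\vskip 12pt

Smoothing by local coupling is a basic tool in trend
estimation~\cite{Whittaker} and in signal and image
processing~\cite{Lindeberg}. Wei and Zhao~\cite{WZ} derived such a smoother
from synchronization theory, by switching off the free dynamics of a lattice
and iterating the coupling alone with a constant time step. They gave
stability ranges, related the iteration to the tradeoff between smoothness and
fidelity, and identified it as a generalized Hanning filter. With a constant
step, however, the coupling time grows only linearly with the number of steps
$S$. It has long been known that unequal steps can reach a time of order
$S^2$. The leading schedules of this kind are the Chebyshev cycles of
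super-time-stepping~\cite{Verwer,AAG} and the box filter cycles of fast
explicit diffusion (FED)~\cite{FED}. Related schemes stabilize a long step by
several short ones~\cite{EJL}. Such cycles are designed for stability, and
accuracy is then gained by repeating them. In the opposite direction, the time
that can be reached with steps of bounded size has been estimated up to
constant factors, both in approximation theory~\cite{Erdelyi} and in recent
work on gradient descent~\cite{TFZH}. To our knowledge, the most accurate
schedule for a given cost has not been determined. The purpose of this Letter
is to find the optimal schedule and to compute its error.

We consider a periodic lattice with values $U=(u_1,\ldots,u_N)^{\rm T}$. While
the coupling of Ref.~\cite{WZ} is on, for $t_1\le t\le t_2$, the lattice obeys
\begin{equation}\label{flow}
\frac{dU}{dt}=-LU,\qquad L=-b\Delta^2-a\Delta^4,
\end{equation}
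where $\Delta^2$ and $\Delta^4$ are the central second and fourth differences.
The eigenvalue of $L$ at wavenumber $\gamma$ is
$4b\sin^2(\gamma/2)-16a\sin^4(\gamma/2)$. We assume $b\ge\max(0,4a)$, so that
this is nonnegative, and write it as $\Lambda x$, where $\Lambda>0$ is its
maximum over $\gamma$ and $0\le x\le1$. Allowing the time step to vary gives
the process
\begin{equation}\label{process}
U^{s}=U^{s-1}+R_s\Delta^2U^{s-1}+T_s\Delta^4U^{s-1},
\qquad s=1,\ldots,S,
\end{equation}
with $R_s=b\Delta t_s$ and $T_s=a\Delta t_s$. We call the real numbers
$h_s=\Lambda\Delta t_s$ a {\it schedule}. No sign condition is imposed on
them. The frequency response of the process is
\begin{equation}\label{response}
p(x)=\prod_{s=1}^S(1-h_sx).
\end{equation}
The coupling time $\tau=\Lambda(t_2-t_1)$, the sum of squared steps, the
largest step and the error are
\begin{equation}\label{quantities}
\tau=\sum_sh_s,\quad V=\sum_sh_s^2,\quad H=\max_sh_s,\quad
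{\cal E}=\max_{0\le x\le1}\left|p(x)-e^{-\tau x}\right|.
\end{equation}
Thus ${\cal E}$ is the supremum of the Euclidean distance between $U^S$ and the
solution of Eq.~(\ref{flow}), taken over all unit inputs and all $N$. Only the
interval $0\le x\le1$ is used below, so the same schedules serve for any
symmetric positive semidefinite coupling, in any dimension.

A schedule is {\it stable} if $|p|\le1$ on $[0,1]$. The two stability ranges
of Ref.~\cite{WZ} both amount to a constant step $0<h<2$, so that $\tau<2S$. A
useful filter must also suppress high frequencies. For $0<\delta\le1$, we call
a schedule {\it admissible}, with ripple $\delta$, if
\begin{equation}\label{admissible}
|p(x')|\le\max\{|p(x)|,\delta\}\qquad\text{for }0\le x\le x'\le1.
\end{equation}
For $\delta=1$ this is just stability.

Two operations preserve admissibility. The first replaces a step $h_s<1$ by
$1$. It multiplies $p$ by $(1-x)/(1-h_sx)$, which decreases from $1$ to $0$.
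Appending a unit step is the case $h_s=0$. The second is the contraction
\begin{equation}\label{contract}
h_s\mapsto1+\theta(h_s-1),\qquad
p(x)\mapsto(1-x+\theta x)^S\,p\!\left(\frac{\theta x}{1-x+\theta x}\right),
\end{equation}
with $0<\theta\le1$. Here the prefactor is nonincreasing and the argument of
$p$ increases from $0$ to $1$. The limiting case $\theta=0$ gives the
admissible response $(1-x)^S$.

We first solve the optimization problem exactly, for every $S$. When
$h_1\ge\cdots\ge h_S\ge1$, put $z_s=1/h_s$ and $z_{S+1}=1$, and define the
{\it heights} of the response by
\begin{equation}\label{heights}
c_j=\max_{z_j\le x\le z_{j+1}}|p(x)|=|p(x_j)|,\qquad j=1,\ldots,S.
\end{equation}
Here $x_1,\ldots,x_{S-1}$ are the critical points of $p$, counted with
multiplicity, and $x_S=1$. Such a schedule is admissible precisely when all
$c_j\le\delta$.

{\it (I) Let $\tau\ge S$, and suppose that some admissible schedule of $S$
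steps has sum $\tau$. For $\delta=1$ this means $\tau\le2S^2$. Then exactly
one schedule $h^*_1\ge\cdots\ge h^*_S\ge1$ has sum $\tau$ and heights of the
form
\begin{equation}\label{stair}
(0,\ldots,0,c,\delta,\ldots,\delta),\qquad0\le c\le\delta.
\end{equation}
Every admissible schedule $h$ with the same $S$ and $\tau$ satisfies
\begin{equation}\label{powers}
\sum_s(h_s-1)_+^m\ge\sum_s(h_s^*-1)^m,\qquad m=2,3,\ldots,
\end{equation}
where the subscript $+$ denotes the positive part. The inequality is strict
unless $h$ is a permutation of $h^*$. In particular, $V\ge V^*$, $H\ge H^*$,
and
\begin{equation}\label{pointwise}
p(x)\le p^*(x)\le e^{-\tau x}\qquad\text{for }0\le x\le1/H.
\end{equation}}

To prove this, we use the heights as coordinates. Varying one extremum at a
time is a known technique for polynomial inequalities; see Bojanov and
Rahman~\cite{BR}. We need the following classical
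theorem~\cite{Davis,EY}. For any $c_1,\ldots,c_{S-1}\ge0$, there is a
polynomial of degree $S$ with only real zeros, positive to the left of them,
whose successive critical values are $(-1)^jc_j$. It is unique up to an
increasing affine change of variable.

The conditions $p(0)=1$ and $|p(1)|=c_S$, with all zeros in $(0,1]$, fix that
change of variable. Hence $h\mapsto(c_1,\ldots,c_S)$ is a continuous bijection
from $\{h_1\ge\cdots\ge h_S\ge1\}$ onto $[0,\infty)^S$. Markov's inequality
gives $\tau\le2S^2\max(1,c_1,\ldots,c_S)$, so the map is proper and is
therefore a homeomorphism.

Suppose first that all heights are positive. Put $y=1/x$, $y_j=1/x_j$ and
\begin{equation}
K(y)=(y-1)\sum_s\frac{h_s}{h_s-y}=(y-1)\frac{xp'(x)}{p(x)}.
\end{equation}
This function vanishes at every $y_j$. Its derivative there is positive, being
$(y_j-1)\sum_sh_s/(h_s-y_j)^2$ for $j<S$ and $\sum_sh_s/(h_s-1)$ for $j=S$.
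Fix $j$ and move the steps with the velocities
\begin{equation}\label{velocity}
\dot h_s=\frac{h_s(h_s-1)}{h_s-y_j}.
\end{equation}
Partial fractions give
\begin{equation}
\frac{\dot p(x)}{p(x)}=\sum_s\frac{\dot h_s}{h_s-y}=\frac{K(y)}{y-y_j}.
\end{equation}
The motion of a critical point does not affect the critical value to first
order. Therefore $\dot c_i=0$ for $i\ne j$, while $\dot c_j=c_jK'(y_j)>0$. The
heights are thus smooth coordinates, and Eq.~(\ref{velocity}) points along the
$j$th coordinate direction.

Let $F=\sum_s(h_s-1)^m$. Using $K(y_j)=0$, we find $\dot\tau=\tau+K(y_j)=\tau$
and $\dot F=\tau\rho(y_j)$, where
\begin{equation}
\rho(y)=\frac m\tau\sum_sh_s\frac{(h_s-1)^m-(y-1)^m}{h_s-y}
=\frac m\tau\sum_sh_s\sum_{l=0}^{m-1}(h_s-1)^{m-1-l}(y-1)^l.
\end{equation}
The function $\rho$ is strictly increasing for $y\ge1$. We have obtained
\begin{equation}\label{partials}
\frac{\partial\tau}{\partial c_j}=\frac{\tau}{c_jK'(y_j)}>0,\qquad
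\frac{\partial F}{\partial c_j}=\rho(y_j)\frac{\partial\tau}{\partial c_j}.
\end{equation}
As long as $c_j>0$, the point $y_j$ differs from every step, and the
right-hand sides remain continuous when other heights vanish. Integrating in
$c_j$ and passing to the limit shows that Eq.~(\ref{partials}) holds at all
such points. In particular, $\tau$ is strictly increasing in each height on
the whole of $[0,\infty)^S$.

The vectors (\ref{stair}) form a path from $(0,\ldots,0)$ to
$(\delta,\ldots,\delta)$. Along this path $\tau$ increases strictly from $S$
to its maximum over the cube $[0,\delta]^S$. This proves the existence and
uniqueness of $h^*$. For $\delta=1$ the path ends at the Chebyshev polynomial
$\cos2S\phi$, which has $\tau=2S^2$. Here and below, $x=\sin^2\phi$.

Now minimize $F$ on the compact subset of the cube where the sum equals
$\tau$. At a point not of the form (\ref{stair}), there are indices $i<j$ with
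$c_i>0$ and $c_j<\delta$. Then $x_i<z_{i+1}\le x_j$, so $y_i>y_j$. By
continuity there are constants $\rho_1>\rho_2$ such that $\rho(y_i)\ge\rho_1$
and $\rho(y_j)\le\rho_2$ nearby. Lower $c_i$ until $\tau$ has fallen by a small
amount $d$, and then raise $c_j$ until $\tau$ is restored. By
Eq.~(\ref{partials}), $F$ falls by at least $(\rho_1-\rho_2)d$. Hence $h^*$ is
the only minimizer among schedules whose steps are all at least $1$.

If some steps are below $1$, replace them by $1$. The sum now exceeds $\tau$,
and $F=\sum_s(h_s-1)_+^m>0$. A contraction (\ref{contract}) with $\theta<1$
restores the sum and multiplies $F$ by $\theta^m$. This shows that the cube
contains a point with sum $\tau$ whenever an admissible schedule exists, and
it completes the proof of Eq.~(\ref{powers}).

The case $m=2$ gives $V\ge V^*$, and the limit $m\to\infty$ gives $H\ge H^*$.
For $x<1/H$, write $p(x)=(1-x)^S\prod_s[1-\zeta(h_s-1)]$ with
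$\zeta=x/(1-x)$. We have
\begin{equation}
-\log[1-\zeta(h-1)]\ge\zeta(h-1)+\sum_{m\ge2}\frac{\zeta^m}{m}(h-1)_+^m,
\end{equation}
with equality when $h\ge1$. Summing over the steps gives $p\le p^*$, and
$1-hx\le e^{-hx}$ gives the other half of Eq.~(\ref{pointwise}). This proves
(I).

Statement (I) has a direct meaning for trend estimation and for digital
filters. The distortion of a mode is $1-p(x)$. By Eq.~(\ref{pointwise}), the
schedule $h^*$ has the best fidelity at all low frequencies at once, for the
given cost, coupling time and noise suppression. When $a=0$, the process
convolves the masks $(h_s/4,\,1-h_s/2,\,h_s/4)$, and $e^{-\tau x}$ is the
response of the discrete Gaussian of variance $\tau/2$~\cite{Lindeberg}. The
path (\ref{stair}) then leads from the iterated Hanning filter of
Ref.~\cite{WZ} to the Dolph--Chebyshev filter~\cite{Dolph}. The leading zeros
in Eq.~(\ref{stair}) say that the longest step is repeated.

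If the steps of $h^*$ are applied in increasing order, every intermediate
iterate is stable too. Indeed, let $h$ be the last step applied. For $hx\le2$,
every factor used so far has modulus at most $1$. For $hx>2$, every remaining
factor has modulus greater than $1$, so the partial product is bounded by
$|p^*(x)|\le1$.

We next evaluate the optimum. For a parameter $A>1$, let $\alpha=\sqrt A$ and
define $k\in(0,1)$ by
\begin{equation}\label{kdef}
k\artanh k=\alpha\artanh(1/\alpha).
\end{equation}
Set
\begin{equation}\label{param}
B=\frac{A-k^2}{1-k^2},\qquad\kappa=\frac B\alpha,\qquad
\Psi=\kappa\left(B-\frac{A-1}2\right).
\end{equation}
As $A\to1$, Eq.~(\ref{kdef}) gives $1-k\sim\alpha-1$, so that
$(\kappa,B,\Psi)\to(2,2,4)$. As $A\to\infty$, $k$ tends to the root
$k_0=0.83355\ldots$ of $k_0\artanh k_0=1$, and
\begin{equation}\label{large}
\kappa\to\infty,\qquad B\sim(1-k_0^2)\kappa^2,\qquad
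\Psi\sim\tfrac12(1-k_0^4)\kappa^3.
\end{equation}
It is shown below that $A\mapsto\kappa$ is one-to-one. Hence $B$ and $\Psi$ are
continuous functions of $\kappa\in[2,\infty)$, comparable to $\kappa^2$ and
$\kappa^3$ on that whole range.

{\it (II) Let $\kappa=\tau/S\ge2$ and $M=S^2/\tau$. Every stable schedule
satisfies
\begin{equation}\label{lower}
V\ge S\Psi(\kappa),\qquad H\ge B(\kappa).
\end{equation}
If $M\to\infty$ and $\log(1/\delta)=o(M)$, then admissible schedules
eventually exist and, uniformly in $\kappa$,
\begin{equation}\label{attained}
V^*\sim S\Psi(\kappa),\qquad H^*\sim B(\kappa).
\end{equation}}

The proof uses standard tools of logarithmic potential theory~\cite{ST}. It
rests on the following distribution of step sizes:
\begin{equation}\label{nu}
d\nu(h)=\frac{\kappa}{\pi h(B-h)}\sqrt{\frac{A-h}{h-1}}\;dh
\quad(1<h<A),\qquad\nu(\{B\})=\frac k\alpha.
\end{equation}
Let $w(y)=\sqrt{(y-A)/(y-1)}$ be analytic off $[1,A]$, with $w(\infty)=1$.
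Then $w(0)=\alpha$ and $w(B)=k$, and
\begin{equation}\label{cauchy}
\int\frac{d\nu(h)}{y-h}=\frac1y+\frac{\kappa w(y)}{y(y-B)}.
\end{equation}
This follows from Cauchy's formula. The right-hand side vanishes at infinity,
is regular at $0$, has residue $k/\alpha$ at $B$, and has the jump across
$[1,A]$ required by Eq.~(\ref{nu}). Expanding at infinity shows that $\nu$ has
mass $1$, mean $\kappa$ and second moment $\Psi$. Its potential is
\begin{equation}\label{potential}
\Omega(y)=\int\log\left|1-\frac hy\right|d\nu(h)
=\frac k\alpha\log\left|\frac{w-k}{w+k}\right|
+\log\left|\frac{\alpha+w}{\alpha-w}\right|.
\end{equation}
Indeed, both expressions are real parts of primitives of
$\kappa w/[y(y-B)]$, and both vanish at infinity, the second by
Eq.~(\ref{kdef}).

On the cut $w$ is imaginary, so $\Omega=0$ on $[1,A]$. The potential decreases
on $(A,B)$ and increases to $0$ on $(B,\infty)$. Thus $\Omega\le0$ on
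$[1,\infty)$. The continuous part of $\nu$ contributes negatively to
$\Omega(A)=0$, so the atom contributes positively. This means that
\begin{equation}\label{B2A}
B>2A.
\end{equation}

For the lower bounds, let $\sigma(h)=\sqrt{(h-1)(h-A)}$, taken positive for
$h>A$ and negative for $h<1$. Given a polynomial $Q$ that is positive on
$[1,A]$, define
\begin{equation}
d\mu(y)=\frac{Q(y)\,dy}{\pi\sqrt{(y-1)(A-y)}},\qquad
\Phi(h)=\int_1^A\log\left|1-\frac hy\right|d\mu(y)+\int_0^hP(h')\,dh',
\end{equation}
where $P$ is the polynomial part of $Q/\sigma$ at infinity. The integral
$\int d\mu(y)/(h-y)$ equals $Q/\sigma-P$ off $[1,A]$, and its principal value
equals $-P$ on $(1,A)$. Hence the continuous function $\Phi$ is constant on
$[1,A]$, and $\Phi'=Q/\sigma$ elsewhere.

First take $Q=(B-h)(C-h)$, and choose $C$ so that
$\int_A^B(Q/\sigma)\,dh=0$. This makes $C$ a weighted mean of $h$ over
$(A,B)$. Then $\Phi$ decreases on $(-\infty,1)$, increases on $(A,C)$, returns
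to the value $\Phi(1)$ at $B$, and increases beyond $B$. Its minimum is
therefore attained exactly on the support of $\nu$. Here $P(h)=h+{\rm const}$.
For any compactly supported probability measure $\tilde\nu$ with mean $\kappa$
and potential $\tilde\Omega$, it follows that
\begin{equation}\label{dual}
0\le\int\Phi\,d(\tilde\nu-\nu)
=\int\tilde\Omega\,d\mu+\frac12\left(\int h^2d\tilde\nu-\Psi\right).
\end{equation}
Let $\tilde\nu$ give mass $1/S$ to each step of a stable schedule. Then
$\tilde\Omega(y)=S^{-1}\log|p(1/y)|$ is negative on $[1,A]$, except at
finitely many points. Hence $V>S\Psi$.

Next take $Q=C-h$, with $C$ again chosen so that $\int_A^B(Q/\sigma)\,dh=0$.
Now $P=-1$, and the minimum of $\Phi$ over $(-\infty,B]$ is attained throughout
the support of $\nu$. If $H\le B$, the same computation gives
$\int\tilde\Omega\,d\mu\ge0$, which is impossible. This proves
Eq.~(\ref{lower}) for $\kappa>2$, and the case $\kappa=2$ is immediate. Note
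that {\it the bound $|p|\le1$ was used only on $[1/A,1]$}.

Equation (\ref{dual}) also gives the injectivity of $A\mapsto\kappa$. Suppose
that two measures of the form (\ref{nu}) have the same mean. Both potentials
are nonpositive on $[1,\infty)$, so applying Eq.~(\ref{dual}) in both
directions shows that the second moments agree. Equality then holds in
Eq.~(\ref{dual}), and each support is contained in the other. The two values
of $A$ therefore coincide.

To prove Eq.~(\ref{attained}), we construct a schedule explicitly. Fix
$0<\epsilon<1$, let $\nu$, $A$, $B$ and $\Psi$ now correspond to the mean
$\kappa'=(1+\epsilon)\kappa$, and put $n=\lceil S/(1+\epsilon)\rceil$. Since
$S=M\kappa$, the ratio $n^2/B$ is comparable to $M^2$, and we may assume
$n^2\ge B$. Let $g$ be the nondecreasing function that carries Lebesgue
measure on $[0,n]$ to $n\nu$, with $g(0)=1$ and $g(n)=B$. We claim that
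\begin{equation}\label{qbound}
q(x)=\prod_{j=1}^{n-1}[1-g(j)x]\quad\text{satisfies}\quad
|q(x)|\le60n^2x\quad\text{for }1/B\le x\le1.
\end{equation}
For $x\le2/B$ every factor has modulus at most $1$, and the claim is clear.
Otherwise $y=1/x$ lies in $[1,B/2)$. Choose $i$ with $g(i-1)\le y\le g(i)$.
Then $|y-g(j)|\le|y-g(s)|$ for $s\in[j-1,j]$ if $j<i$, and for $s\in[j,j+1]$ if
$j\ge i$. These intervals cover $[0,n]$ except for $[i-1,i]$, so
\begin{equation}\label{quantile}
\log|q(x)|\le n\Omega(y)+\int_{i-1}^i\log\frac{y}{|y-g(s)|}\,ds.
\end{equation}
The first term is nonpositive. By Eq.~(\ref{B2A}),
$\kappa'\sqrt{A-h}=B\sqrt{1-h/A}\le B-h$, so the density of $\nu$ is at most
$1/(\pi h\sqrt{h-1})$. For $\beta\ge\log2$, the interval $|h-y|<ye^{-\beta}$
lies in $(y/2,B)$. Its $\nu$-measure is thus at most
$\frac{2}{\pi y}\cdot2\sqrt{2ye^{-\beta}}\le2\sqrt x\,e^{-\beta/2}$.
Integrating over level sets, we bound the integral in Eq.~(\ref{quantile}) by
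\begin{equation}
\log2+\int_0^\infty\min\left\{1,\,2n\sqrt x\,e^{-\beta/2}\right\}d\beta
=\log(8e^2n^2x),
\end{equation}
which proves Eq.~(\ref{qbound}).

The remaining ripple is removed by a few box filters. Let
$\phi_B=\arcsin B^{-1/2}$ and $\ell=\lfloor\pi/\phi_B\rfloor$. Since
$\phi_B<\pi/4$, we have $2\sqrt B\le\ell\le\pi\sqrt B$. Consider the squared
box response
\begin{equation}
f(x)=\left(\frac{\sin\ell\phi}{\ell\sin\phi}\right)^2
=\prod_{j=1}^{\ell-1}\left(1-\frac{x}{\sin^2(j\pi/\ell)}\right).
\end{equation}
Its steps lie in $[1,B]$, their sum $(\ell^2-1)/3$ lies in $[B,4B]$, and
$0\le f(x)\le1/(4Bx)$. For $r\ge1$ it follows that
$|qf^r|\le60\cdot4^{-r}n^2/B$ on $[1/B,1]$. Hence $qf^r$ is admissible for an
integer $r=O(\log(M/\delta))=o(M)$.

This schedule has $n-1+r(\ell-1)\le S/(1+\epsilon)+o(S)$ steps, which is
eventually at most $S$. Its sum is at least $(n\kappa'-B)+B\ge\tau$, and its
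sum of squares is at most $n\Psi+4rB^2=n\Psi+o(S\Psi)$. Append unit steps, at
most $S-n$ of them, to reach $S$ steps. Then apply the contraction
(\ref{contract}) to make the sum equal to $\tau$, which increases no step. By
(I),
\begin{equation}
V^*\le[1+o(1)]\,S\Psi(\kappa'),\qquad H^*\le B(\kappa').
\end{equation}
By continuity and Eq.~(\ref{large}), the ratios $\Psi(\kappa')/\Psi(\kappa)$
and $B(\kappa')/B(\kappa)$ tend to $1$ as $\epsilon\to0$, uniformly in
$\kappa$. This completes the proof of (II).

The limiting constants also give bounds that hold for every $S$. {\it Every
stable schedule with $\tau\ge S$ satisfies
\begin{equation}\label{markov}
V\ge\frac23\tau+\frac{1-k_0^4}2\,\frac{\tau^3}{S^2},\qquad
\tau\le\frac{S\sqrt H}{\sqrt{1-k_0^2}},
\end{equation}
and the two constants involving $k_0$ are best possible.} By (I), it suffices
to treat steps $h_s\ge1$. Replace $x=\sin^2\phi$ in $p$ by the polynomial
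$\sin^2l\phi=l^2x-\frac13l^2(l^2-1)x^2+\cdots$. It takes each value in $(0,1]$
exactly $l$ times on $(0,1]$, counted with multiplicity. The result is a
stable schedule with $lS$ real steps, sum $l^2\tau$, and sum of squares
$l^4V-\frac23l^2(l^2-1)\tau$. Its largest step is at most $l^2H$, because
$\sin^2l\phi\le l^2x$. Applying Eq.~(\ref{lower}) and letting $l\to\infty$
gives Eq.~(\ref{markov}). Sharpness follows from Eqs.~(\ref{large}) and
(\ref{attained}).

Since $\tau=|p'(0)|$ and $1/H$ is the first positive zero of $p$, the second
bound is a Markov-type inequality with the constant $1.8101\ldots$. The order
$S\sqrt H$ appears, under weaker hypotheses and with unspecified constants, in
Refs.~\cite{Erdelyi,TFZH}.

We can now determine the least possible error. Let $E(S,\tau)$ be the infimum
of ${\cal E}$ over all real schedules with $S$ steps and sum $\tau$, whether
stable or not.

{\it (III) As $M=S^2/\tau\to\infty$, uniformly for $\tau\ge2S$,
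\begin{equation}\label{error}
E(S,\tau)\sim\frac2{e^2}\,\frac{S\,\Psi(\tau/S)}{\tau^2}.
\end{equation}
The schedule $h^*$ with $\delta=M^{-2}$ attains this asymptotically. If also
$\tau/S\to\infty$, then
\begin{equation}\label{error2}
E(S,\tau)\sim\frac{1-k_0^4}{e^2}\,\frac{\tau}{S^2}.
\end{equation}}

Put $\eta_s=h_s/\tau$ and $v=\sum_s\eta_s^2=V/\tau^2$. If $v\to0$, the bound
$|\eta_s|\le\sqrt v$ gives
\begin{equation}\label{expansion}
\log p(\xi/\tau)=-\xi-\tfrac12v\xi^2\left[1+O(v^{1/4})\right],
\qquad0\le\xi\le v^{-1/4}.
\end{equation}
Since $\xi^2e^{-\xi}$ is largest at $\xi=2$, the maximum error on this range
is $[2e^{-2}+o(1)]v$. For $h^*$, statement (II) gives $v\sim S\Psi/\tau^2$,
which is comparable to $1/M$. Beyond the range of Eq.~(\ref{expansion}),
admissibility bounds the error by $2\exp(-v^{-1/4})+M^{-2}=o(v)$. This proves
the upper bound in Eq.~(\ref{error}).

For the lower bound, it suffices to consider schedules with ${\cal E}\to0$.
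Eventually $p$ has no zero in $[0,2/\tau]$, so every $\eta_s<1/2$. Moreover,
\begin{equation}
\prod_s\left[1-\frac{\eta_s^2}{(1-\eta_s)^2}\right]
=\frac{p(2/\tau)}{p(1/\tau)^2}\to1,
\end{equation}
and each factor lies in $(0,1]$. Thus $\sum_s\eta_s^2/(1-\eta_s)^2\to0$, which
forces $v\to0$. Equation (\ref{expansion}) then gives
${\cal E}\ge[2e^{-2}+o(1)]V/\tau^2$. Finally, $|p|\le e^{-1}+{\cal E}<1$ on
$[1/\tau,1]$. This interval contains $[1/A,1]$, because
$A<\kappa^2=\tau/M$. The proof of Eq.~(\ref{lower}) therefore applies and
gives $V\ge S\Psi$. This proves (III).

It remains to compare the optimum with existing schedules. An FED cycle of $n$
steps has the response $\sin[(2n+1)\phi]/[(2n+1)\sin\phi]$, with steps
$1/\sin^2[j\pi/(2n+1)]$, $j=1,\ldots,n$. For $n=3$ it has $\tau=8$ and $V=32$.
The optimal stable schedule with the same $S$ and $\tau$ is
\begin{equation}
h^*=\left(2+\sqrt2,\;2+\sqrt2,\;4-2\sqrt2\right),
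\end{equation}
since its heights are $\left(0,(16\sqrt2-13)/27,1\right)$. It has
$V^*=36-8\sqrt2\approx24.7$.

For large $n$, an FED cycle has $\tau=\frac23n(n+1)$, $V\sim\frac8{45}n^4$ and
$H\sim4n^2/\pi^2$. The Chebyshev cycle $\cos2n\phi$, which is the limit of
super-time-stepping as the damping vanishes, has $\tau=2n^2$,
$V\sim\frac83n^4$ and $H\sim16n^2/\pi^2$. Repeating a cycle changes neither
$VS^2/\tau^3$ nor $HS^2/\tau^2$, and Eq.~(\ref{expansion}) bounds the
resulting error from below. The constants are collected in
Table~\ref{table.compare}. The optimal schedule reduces the error by a factor
of at least $2.32$ relative to FED, and of at least $1.28$ relative to
Chebyshev cycles.

Equivalently, suppose that an accuracy $\varepsilon$ is required, with
$1/\tau\ll\varepsilon\ll1$. Since $E$ is nonincreasing in $S$,
Eq.~(\ref{error2}) shows that the least number of steps is
\begin{equation}\label{cost}
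S\sim\frac{\sqrt{1-k_0^4}}{e}\sqrt{\frac\tau\varepsilon}
\approx0.265\sqrt{\frac\tau\varepsilon}.
\end{equation}
This is about one third fewer than FED requires. The constant step process of
Ref.~\cite{WZ} needs at least $\tau/2$ steps, which is larger by an unbounded
factor.

In conclusion, the choice of time steps in the controlled coupling process has
an exact solution. For every number of steps, every feasible coupling time
$\tau\ge S$ and every ripple level, one schedule minimizes the sum of squared
steps, the largest step and the low-frequency error together. Equation
(\ref{error}) gives the least uniform error of any real schedule, with its
sharp constant, and quantiles of the distribution (\ref{nu}) combined with a
few box filters approach it explicitly.

These results concern a fixed coupling driven by one real control, as in
Eq.~(\ref{process}). Unrestricted polynomial filters need only degree of order
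$\sqrt{\tau\log(1/\varepsilon)}$~\cite{AA}. Equation (\ref{cost}) shows that
this rate requires nonreal zeros, and hence resources such as complex steps,
stored earlier iterates, or independent control of $R_s$ and $T_s$. The
optimal filter weights are not claimed to be nonnegative. Exact arithmetic has
been assumed throughout. As with Chebyshev cycles~\cite{LF}, the propagation
of rounding errors depends on the order of the steps, and it has not been
analyzed here.

\begin{table}[!htb]
\caption{Limiting constants for $S\ll\tau\ll S^2$. The errors listed for the
two cyclic schemes are lower bounds from low frequencies alone.}
\label{table.compare}
\medskip
\begin{tabular}{l|c|c|c}
Schedule & $VS^2/\tau^3$ & $HS^2/\tau^2$ & ${\cal E}S^2/\tau$\\
\hline
FED cycles & $3/5$ & $9/\pi^2\approx0.912$ & $\ge0.1624$\\
Chebyshev cycles & $1/3$ & $4/\pi^2\approx0.405$ & $\ge0.0902$\\
Optimal schedule & $(1-k_0^4)/2\approx0.2586$ & $1-k_0^2\approx0.305$
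& $(1-k_0^4)/e^2\approx0.0700$\\
\end{tabular}
\end{table}

\end{document}
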